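\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rf}[1]{(\ref{#1})}
\begin{document}

\begin{center}
{\LARGE Averaging over Gauges and a Necessary\\[.3cm]
and Sufficient Condition for Confinement}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
Zarembo argued that quarks are confined when the averaging over the gauge group in the ground state wavefunctional develops a mass gap. His argument evaluates the energy of one trial state, which bounds the potential only from above. We bound the exact lattice potential from both sides, uniformly in the volume, for ground states obtained from a massive Gaussian by a local nonlinear transformation. Both bounds are given by correlators of gauge rotations dressed with gluons, and they show that confinement and the mass gap set in at the same point. The dressing can be omitted in compact QED, but not in general. For an arbitrary ground state we obtain a lower bound under the assumption of a logarithmic Sobolev inequality.
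\end{abstract}

\section{Introduction}

The vacuum wavefunctional determines the Hamiltonian of a gauge theory once the electric term is fixed. It must therefore decide whether static quarks are confined. The question is which of its properties does so.

Kogan and Kovner \cite{KK} built a gauge invariant vacuum by averaging a Gaussian over gauge transformations $\Omega$. Zarembo \cite{Z} inserted $\Omega(x)\Omega^\dagger(y)$ into this average to create a quark and an antiquark. He concluded that the potential is linear if the correlator of $\Omega$ has a mass gap $m$, with string tension $-\partial m/\partial\lambda$ for a certain deformation parameter $\lambda$. Diakonov \cite{D} developed related ideas.

What is computed in \cite{Z} is the energy of a particular state. Like the Coulomb energy \cite{Zw}, it is an upper bound on the potential. Confinement requires a lower bound for every state with the given charges \cite{GM}, and such states may differ along the whole line between the sources. Rigorous sufficient conditions are known in the Euclidean theory \cite{DF,C,CNS}. They assume decay of correlations uniformly over boundary fields, and they come without a converse.

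In this paper we prove two-sided bounds on the minimum of the energy over all charged states, Eq.~\rf{main}. They hold for a class of lattice vacua which contains Gaussians with arbitrary bounded massive kernels and their local non-Gaussian deformations. The resulting criterion is necessary and sufficient, apart from the transition point itself. It involves only correlators averaged over the vacuum, with no uniformity in a background field. We do not prove that the Kogut--Susskind vacuum belongs to this class. For that vacuum we obtain a conditional lower bound.

The averaging over gauges is a spin system on the Nishimori line \cite{N}, studied rigorously in \cite{AMMSS,GS}. Such systems also describe decoding thresholds and flux sectors \cite{DKLP,B}. Our tools are the Taylor isometry of Gross and Driver \cite{GD} and estimates of low-order components of a function, an idea taken from the theory of noise sensitivity \cite{BKS}. To our knowledge, they have not been used to bound a static potential.

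\section{Ground state and the bare density}\label{s2}

We work in a finite box of $\mathbb Z^d$ with free boundary conditions. The link variables $U_e$ belong to $G=SU(N)$, or to $G=U(1)$, for which $N=1$. The generators $T^c$, $c=1,\dots,D$, are orthonormal in an invariant metric. We take $\tr T^cT^{c'}=-\delta^{cc'}/2$ for $SU(N)$ and $T=i$ for $U(1)$. Let $\nabla_e^c$ be the derivative along $U_e\to U_e\e^{\epsilon T^c}$, and let $\Delta=\sum(\nabla^c_e)^2$. Haar measures have total mass one. The Hamiltonian is
\begin{equation}\label{ham}
H=-\frac{g^2}{2}\,\Delta+\mathcal W(U),
\end{equation}
where $\mathcal W$ is smooth, real and invariant under $U_e\to U_e^\Omega=\Omega_v^\dagger U_e\Omega_w$, $e=(v,w)$. The plaquette term gives the Kogut--Susskind Hamiltonian. The normalized ground state $\Psi$ is positive and gauge invariant. Conversely, every smooth positive invariant $\Psi$ is the ground state for $\mathcal W=g^2\Delta\Psi/2\Psi$. Whenever we specify $\Psi$, this is the Hamiltonian we mean. It need not be local.

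The representation used in \cite{Z} can be written in two equivalent ways:
\begin{equation}\label{ans}
\Psi(U)=\int[D\Omega]\,\e^{-S[U^\Omega]},\qquad
\Psi^2(U)=\int[D\Omega]\,\mu(U^\Omega),\qquad \mu=\e^{-S}\Psi .
\end{equation}
We call the probability density $\mu$ the bare density.

Let $p_t$ be the heat kernel on $G$, so that $P_t=\e^{t\Delta/2}$ is the convolution with $p_t$ on every link. It commutes with gauge transformations and with all $\nabla_e^c$. Our bare density $\mu_t$ is the distribution of
\begin{equation}\label{class}
B_e=X_e(A)\,\eta_e ,
\end{equation}
subject to the following conditions.
\begin{enumerate}
\item $A=(A_j)$ is a centered Gaussian vector with covariance $Q$, where $0<q_-\le Q\le q_+$. The matrix $Q$ need not be local.
\item The map $X$ has bounded derivatives of all orders and does not increase distances. (Any Lipschitz constant can be absorbed in $Q$.) Each $A_j$ enters at most $n$ of the $X_e$, and each $X_e$ depends on at most $n$ of the $A_j$.
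\item The $\eta_e$ have density $p_t$, $t>0$, and are independent of each other and of $A$.
\end{enumerate}
We also allow $A$ to be absent and $X=1$. In that case we put $q_+=0$, $q_+/q_-=1$ and $n=1$. Expectations over $A$ and $\eta$ are denoted by $\E$.

The basic example is $X_e=\exp(A_e^cT^c)$. It is a lattice version of the density $\e^{-AKA}$ of a Gaussian wavefunctional with kernel $K$, where $Q+t=g^2/2K$. The upper bound on $Q$ says that $K\geq M$, where
\begin{equation}\label{M}
M=\frac{g^2}{2(q_++t)} .
\end{equation}
This is the lattice form of the infrared assumption $K(0)\ne0$ of \cite{Z}. Note that we average the Gaussian density, whereas \cite{KK} averages the amplitude. By \rf{ans}, our $S$ is thus a Gaussian action plus a gauge invariant term. The latter does not affect the weight of $\Omega$ at fixed $U$.

For matrix valued functions we use
\[
|f|^2=\frac1N\tr f^\dagger f,\qquad
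\|f\|_t^2=\int|f|^2d\mu_t,\qquad
\cD_t(f)=\int\sum_{e,c}|\nabla_e^cf|^2d\mu_t .
\]
It will be enough to consider trigonometric polynomials, that is, finite sums of eigenfunctions of $\Delta$.

We expand such functions in the number of bare gluons. A label $\alpha=(a,b)$ consists of a multi-index $a$ for the derivatives $\partial_j=\partial/\partial A_j$ and of an ordered word $b_e$ in the $\nabla_e^c$ for each link. The individual derivatives will be called letters. Their total number is $|\alpha|=|a|+|b|$, and $b!=\prod_e|b_e|!$. Define
\begin{equation}\label{coef}
c_\alpha(f;t)=\E\,\partial^a\big[(\nabla^bP_tf)(X(A))\big],\qquad
w_\alpha(t)=\frac{q_-^{|a|}\,t^{|b|}}{a!\,b!}.
\end{equation}
The semigroup property gives
\begin{equation}\label{shift}
c_\alpha(f;t)=c_\alpha(P_{t-s}f;s),\qquad s<t .
\end{equation}
The following facts are proved in Appendix A. First, for $0\le v\le u$,
\begin{equation}\label{taylor}
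P_v|P_{u-v}f|^2=\sum_b\frac{v^{|b|}}{b!}\,|\nabla^bP_uf|^2,\qquad
\partial_v\,P_v|P_{u-v}f|^2=P_v|\nabla P_{u-v}f|^2 .
\end{equation}
Second, there are weights $f_k\ge0$ of the $k$-gluon components of $f$ such that
\begin{equation}\label{sum}
\sum_kf_k=\|f\|_t^2,\qquad \sum_kkf_k\le(q_++t)\,\cD_t(f),
\end{equation}
\begin{equation}\label{fk}
\sum_{|\alpha|=k}w_\alpha|c_\alpha|^2\le f_k\le
\sum_{|\alpha|=k}\Big(\frac{q_+}{q_-}\Big)^{|a|}w_\alpha|c_\alpha|^2 .
\end{equation}
Third, $\sqrt{w_\alpha}\,c_\alpha(f)=\E[f(B)\,o_\alpha]$ for a real function $o_\alpha$ with $\E o_\alpha^2\le1$. It depends only on $A$ and on the $\eta_e$ with nonempty $b_e$. We write $O_\alpha(B)=\E[o_\alpha|B]$. In the Gaussian example, these operators are the lattice analogs of normal ordered products of $|\alpha|$ gluon fields.

\section{Charged states and the criterion of confinement}

A state with a quark at $x$ and an antiquark at $y$ has the form $F\Psi$, where the matrix $F$ is covariant:
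\begin{equation}\label{cov}
F(U^\Omega)=\Omega_x^\dagger F(U)\,\Omega_y .
\end{equation}
Integration by parts shows that its energy above the vacuum is $\frac{g^2}2\int|\nabla F|^2\Psi^2/\int|F|^2\Psi^2$. Both $|F|^2$ and $|\nabla F|^2$ are gauge invariant, so $\Psi^2$ can be replaced by the bare density. The exact potential, including self-energies, is therefore
\begin{equation}\label{V}
V_t(x,y)=\frac{g^2}{2}\,\inf_F\frac{\cD_t(F)}{\|F\|_t^2}.
\end{equation}
The spectral projections of $\Delta$ preserve \rf{cov}, so we may take $F$ to be a trigonometric polynomial.

Any matrix valued operator $O$ defines a dressed charged state,
\begin{equation}\label{dress}
F_O(U)\Psi(U)=\int[D\Omega]\,\Omega_xO(U^\Omega)\Omega_y^\dagger\,\e^{-S[U^\Omega]} .
\end{equation}
For covariant $F$, the change of variables $U\to U^\Omega$ gives $\int\tr F^\dagger F_O\,d\mu=\int\tr F^\dagger O\,d\mu$. Hence $O\mapsto F_O$ is the orthogonal projection onto covariant functions in $L^2(\mu)$, and
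\begin{equation}\label{corr}
\|F_O\|^2=\frac1N\int[dU][D\Omega]\,
\tr\big(O^\dagger(U)\,\Omega_xO(U^\Omega)\Omega_y^\dagger\big)\,\e^{-S[U]-S[U^\Omega]} .
\end{equation}
This is a correlator in the statistical system of \cite{Z} at $\lambda=0$. Let $C_\alpha(t)$ be its value for $O=O_\alpha Z$, maximized over constant color matrices with $|Z|=1$. By the projection property,
\begin{equation}\label{C}
C_\alpha(t)=w_\alpha(t)\sup_F\frac{|c_\alpha(F;t)|^2}{\|F\|_t^2}\le1 ,
\end{equation}
where the supremum is over covariant $F$.

If $\mu$ is invariant under global color rotations, Schur's lemma makes $c_0(F)$ a multiple of the unit matrix. Then $C_0=\langle\tr\Omega_x\Omega_y^\dagger\rangle/N$ is the correlator of \cite{Z}. The trial state used there is $F_O$ with $O=1$. Both $\Psi^2$ and $F_O\Psi^2$ then obey the heat equation in $t$, so the energy of this state is $-\frac{g^2}{2}\partial_t\ln C_0$. This is the counterpart of the formula $\sigma=-\partial m/\partial\lambda$.

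The quantity that controls the true potential is the smallest decay exponent among the dressed correlators, with a unit price for each gluon:
\begin{equation}\label{I}
I_t(x,y)=\inf_\alpha\big(|\alpha|-\ln C_\alpha(t)\big).
\end{equation}
Our main result is the following statement.

\medskip\noindent
{\it For every bare density \rf{class}, every box, all $x\neq y$ and all $0<s<t<u$,
\begin{equation}\label{main}
\frac{M}{\ln L}\,\big(I_s(x,y)-\ln2\big)\;\le\;V_t(x,y)\;\le\;
\frac{g^2}{2t}\max\Big(1,\frac1{\ln(u/t)}\Big)\,I_u(x,y).
\end{equation}
Here $M$ is given by \rf{M}, and
\[
L=45\,n^2D^2(4\chi)^n\kappa,\qquad
\kappa=\max\Big(\frac{q_+}{q_-},\frac ts\Big),\qquad
\chi=\int_G\frac{d\eta}{p_{t-s}(\eta)} .
\]}

The constants depend neither on the volume nor on the distance. Consider a family of boxes with common $q_\pm$ and $n$. Define the string tension and the mass gap by
\[
\sigma(t)=\liminf_{r\to\infty}\frac1r\inf V_t(x,y),\qquad
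m(t)=\liminf_{r\to\infty}\frac1r\inf I_t(x,y),
\]
where the infima are over boxes and over pairs at distance $r$. Since $C_\alpha\le1$, the condition $m>0$ means that for some $\epsilon>0$ the correlators with at most $\epsilon r$ gluons decay exponentially at a common rate.

By \rf{main}, $m(s)>0$ implies $\sigma(t)\ge Mm(s)/\ln L>0$ for all $t>s$. Also, $\sigma(t)>0$ implies $m(u)>0$ for all $u>t$. Therefore {\it there is a single threshold $t_c$ such that $\sigma$ and $m$ are both positive for $t>t_c$ and both zero for $t<t_c$}. As $I_t\le-\ln C_0$, a gap in the undressed correlator is in particular necessary for confinement.

\subsection{Upper bound}

Take a covariant $F$ with $\|F\|_u=1$ and $c_\alpha(F;u)\neq0$, and put $h(v)=\|P_{u-v}F\|_v^2$. Evaluating \rf{taylor} at $X(A)$ and averaging over $A$, we find
\[
h(v)=\sum_b\frac{v^{|b|}}{b!}\,\E\,|(\nabla^bP_uF)(X)|^2,\qquad
h'(v)=\cD_v(P_{u-v}F).
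\]
This power series has nonnegative coefficients, so $\ln h$ is a convex function of $\ln v$. Since $h(u)=1$,
\[
\frac{t\,h'(t)}{h(t)}\le\frac{-\ln h(t)}{\ln(u/t)} .
\]
On the other hand, \rf{shift} and \rf{C} give
\[
h(t)\ge w_\alpha(t)\,|c_\alpha(P_{u-t}F;t)|^2\ge(t/u)^{|\alpha|}\,w_\alpha(u)\,|c_\alpha(F;u)|^2 .
\]
The function $P_{u-t}F$ is covariant and can be used in \rf{V}. Optimizing over $F$, we get
\begin{equation}\label{up}
V_t\le\frac{g^2}{2t}\Big(|\alpha|-\frac{\ln C_\alpha(u)}{\ln(u/t)}\Big)
\end{equation}
for every $\alpha$. This proves the upper bound in \rf{main}.

\subsection{Lower bound}

Let $F$ be covariant with $\|F\|_t=1$. We will show that its components with few gluons are small. Each coefficient $c_\alpha(F)$ is bounded by \rf{C}, but the number of labels grows with the volume, so these bounds cannot simply be added. We first localize $F$ on the links touched by $\alpha$.

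Let $J_e$ be the Haar average over $U_e$. For a set of links $\Gamma$ put
\[
J_\Gamma=\prod_{e\in\Gamma}J_e,\qquad R_\Gamma=\prod_{e\in\Gamma}(1-J_e).
\]
These are commuting projections, and they preserve covariance. Write $\delta=t-s$ and $\tilde F=P_\delta F$. We claim that
\begin{equation}\label{loc}
\sum_\Gamma\chi^{-|\Gamma|}\,\|R_\Gamma\tilde F\|_s^2\le1 .
\end{equation}
For a function of one link,
\[
(1-J)P_\delta f(U)=\int\big(f(U\eta)-P_\delta f(U)\big)\Big(1-\frac1{p_\delta(\eta)}\Big)p_\delta(\eta)\,d\eta .
\]
We have $\int(1-1/p_\delta)^2p_\delta=\chi-1$, so $\chi\geq1$, and the Cauchy--Schwarz inequality gives
\[
|P_\delta f|^2+\chi^{-1}|(1-J)P_\delta f|^2\le P_\delta|f|^2 .
\]
Thus, at fixed $U$, the map $f\mapsto\big(P_\delta f(U),\chi^{-1/2}(1-J)P_\delta f(U)\big)$ is a contraction on $L^2(p_\delta(U^{-1}\cdot))$. A tensor product of contractions is a contraction. Hence
\[
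\sum_\Gamma\chi^{-|\Gamma|}|R_\Gamma\tilde F|^2\le P_\delta|F|^2
\]
pointwise, and integration against $\mu_s$ proves \rf{loc}.

For a letter $i$, let $\Gamma_i$ be the set of links it touches. This is $\{e\}$ for $\nabla_e^c$, and for $\partial_j$ it is the set of $e$ such that $X_e$ depends on $A_j$. If $\alpha$ contains $i$, then $c_\alpha$ vanishes on functions that do not depend on the links of $\Gamma_i$. Together with \rf{shift}, this gives
\[
c_\alpha(F;t)=c_\alpha(Y_\alpha\tilde F;s),\qquad
Y_\alpha=\prod_{i\in\alpha}(1-J_{\Gamma_i}).
\]
The function $Y_\alpha\tilde F$ is covariant. By \rf{I}, $C_\alpha(s)\le\e^{|\alpha|-I_s}$. Substituting \rf{C} into \rf{fk}, we obtain for the gluon weights of $F$
\begin{equation}\label{fk2}
f_k\le\kappa^k\,\e^{k-I_s}\sum_{|\alpha|=k}\|Y_\alpha\tilde F\|_s^2 .
\end{equation}

To estimate the sum, expand each factor of $Y_\alpha$:
\[
1-J_{\Gamma_i}=\sum_{\emptyset\ne\Gamma\subset\Gamma_i}(-1)^{|\Gamma|+1}R_\Gamma,\qquad
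R_\Gamma R_{\Gamma'}=R_{\Gamma\cup\Gamma'} .
\]
For $|\alpha|=k$, the operator $Y_\alpha$ becomes a sum of at most $2^{nk}$ terms $\pm R_\Gamma$. In each term $|\Gamma|\le nk$, and every letter of $\alpha$ touches $\Gamma$. Hence $\|Y_\alpha\tilde F\|_s^2$ is at most $4^{nk}$ times the sum of $\|R_\Gamma\tilde F\|_s^2$ over the sets with these two properties.

Now fix $\Gamma$ and count the labels for which it occurs. A link is touched by at most $n+D\le2nD$ letters, so at most $2n^2Dk$ letters are available. For $k\geq1$, the number of ways to choose $k$ of them with repetitions is at most
\[
\binom{2n^2Dk+k}{k}\le(3\e\,n^2D)^k .
\]
The words can then be ordered in at most $D^k$ ways. Using \rf{loc}, we conclude that the sum in \rf{fk2} does not exceed $\big(3\e\,n^2D^2(4\chi)^n\big)^k$. This also holds for $k=0$. Since $6\e^2<45$,
\[
f_k\le\e^{-I_s}(L/2)^k .
\]
The $f_k$ sum to one, so Jensen's inequality yields
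\[
L^{-\sum_kkf_k}\le\sum_kf_kL^{-k}\le2\,\e^{-I_s}.
\]
By \rf{sum}, $(q_++t)\,\cD_t(F)\ge(I_s-\ln2)/\ln L$. As $F$ was arbitrary, \rf{main} is proved.

\subsection{Arbitrary ground states}

A lower bound can also be given outside the class \rf{class}. Let $\Psi$ be any ground state, and let $\mu$ be any smooth positive bare density for it. This includes the Kogut--Susskind vacuum at any coupling and the amplitude average of \cite{KK}. Assume that
\begin{equation}\label{lsi}
\int f^2\ln f^2\,d\mu\le\frac2\rho\int|\nabla f|^2d\mu
\qquad\mbox{whenever }\int f^2d\mu=1 .
\end{equation}
Let $T_\tau=\exp\tau(\Delta+\nabla\ln\mu\cdot\nabla)$, with kernel $k_\tau(B,B')$ relative to $\mu$. By the theorem of Gross \cite{G}, $T_\tau$ is a contraction from $L^2(\mu)$ to $L^q(\mu)$ for $q=1+\e^{2\rho\tau}$.

Draw $(B,B')$ with density $\mu(B)k_\tau(B,B')\mu(B')$. Draw $\Omega$ independently from the Haar measure, and define $U$ by $B=U^\Omega$. Given $U$ and $B'$, the weight of $\Omega$ is $\e^{-S[U^\Omega]}k_\tau(U^\Omega,B')$. This is the averaging over gauges with a deformed action. Let $\mathcal K$ be the linear map $Z\mapsto\langle\Omega_x^\dagger Z\Omega_y\rangle$ in this average, and let $\hat C_\tau$ be the mean square of its operator norm. Then
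\begin{equation}\label{gen}
V(x,y)\ge\frac{g^2(1-\e^{-2\rho\tau})}{8\tau}\,\ln\frac1{\hat C_\tau(x,y)} .
\end{equation}

Indeed, let $F$ be covariant and normalized. By \rf{cov}, $T_\tau F(B')$ is the conditional mean of $\mathcal KF(U)$ given $B'$. Therefore $\|T_\tau F\|_{L^1}\le\hat C_\tau^{1/2}$. Since $|T_\tau F|\le T_\tau|F|$, we also have $\|T_\tau F\|_{L^q}\le1$. H\"older's inequality then gives
\[
\|T_\tau F\|_{L^2}\le\hat C_\tau^{\theta/2},\qquad
\theta=\frac{q-2}{2(q-1)}=\frac{1-\e^{-2\rho\tau}}2 .
\]
The spectral theorem and Jensen's inequality give $\|T_\tau F\|_{L^2}\ge\exp(-\tau\int|\nabla F|^2d\mu)$. Comparing the two bounds proves \rf{gen}.

So if \rf{lsi} holds uniformly in the volume, a mass gap that survives the deformation for one finite $\tau$ implies a linear potential. For $\mu=\Psi^2$, the kernel $k_\tau$ describes Euclidean evolution with $H$ itself over the time $2\tau/g^2$. In this case \rf{gen} requires decay in a slab only for typical boundary fields, rather than arbitrary ones as in \cite{DF,C}. The price is the assumption \rf{lsi}.

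\section{Examples}

We first show that the undressed correlator suffices in the Abelian Gaussian theory. Then we show that both phases occur for $SU(N)$.

\subsection{Compact QED}

Take $G=U(1)$ and $X_e=\e^{iA_e}$, with any covariance $Q$. Now $\partial_e$ acts as $\nabla_e$, and $\nabla_e$ preserves covariance. With $\delta=t-s$ and the multi-index $\gamma=a+b$, we have $c_\alpha(F;t)=c_0(\nabla^\gamma P_\delta F;s)$. The binomial theorem, \rf{fk} and \rf{C} give
\[
f_k\le\Big(\frac{q_++t}{\delta}\Big)^kC_0(s)
\sum_{|\gamma|=k}\frac{\delta^k}{\gamma!}\,\|\nabla^\gamma P_\delta F\|_s^2 .
\]
By \rf{taylor}, the last sums add up over $k$ to $\|F\|_t^2=1$. We apply Jensen's inequality as before, and use \rf{up} with $\alpha=0$:
\begin{equation}\label{qed}
\frac{M\,\ln(1/C_0(s))}{\ln\big((q_++t)/(t-s)\big)}\le V_t\le
\frac{g^2\,\ln(1/C_0(u))}{2t\ln(u/t)} .
\end{equation}
Thus the criterion of \cite{Z}, with its original two-point function, locates the confining phase of these states exactly in every dimension.

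\subsection{QCD}

Let $G=SU(N)$ and consider any density \rf{class}. Put $p=1-\min p_t$. Then each $\eta_e$ can be generated by declaring the link closed with probability $1-p$, and drawing it from the Haar measure if it is closed.

Fix $\alpha$ and mark the links with nonempty $b_e$. Condition on $A$, on the marked $\eta_e$, and on the pattern of closed links among the rest. Suppose that $x$ is not joined to $y$ by open or marked links. A nontrivial center element applied on the cluster of $x$ then changes only closed links, so it preserves the conditional distribution. It also multiplies $F$ by a nontrivial phase. The conditional mean of $Fo_\alpha$ therefore vanishes.

The event that $x$ is joined to $y$ is independent of $o_\alpha$. Its probability is at most $p^{-|\alpha|}\Pi_p(x,y)$, where $\Pi_p$ is the connection probability in bond percolation. The Cauchy--Schwarz inequality and $C_\alpha\leq1$ give
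\[
C_\alpha\le p^{-|\alpha|}\,\Pi_p(x,y),\qquad
I_t\ge\frac{-\ln\Pi_p(x,y)}{\max(1,\ln(1/p))} .
\]
Below the percolation threshold $p_c$, the function $\Pi_p$ decays exponentially \cite{perc}. So $m(t)>0$ as soon as $\min p_t>1-p_c$, whatever the kernel and the interactions. In particular, $t_c<\infty$.

Now let $d=3$ and $X=1$. We show that $t_c>0$ by the path argument of \cite{AMMSS,GS}. According to \cite{BPP}, there is a probability measure on infinite oriented paths from the origin such that two independent paths share at least $k$ links with probability at most $c\,\e^{-\beta k}$, for some $c,\beta>0$.

Given $\ell$, one of the three coordinates is the first to reach $\ell$ with probability at least $1/3$. Call it $x_1$ and condition on this event. Stop the path on the plane $x_1=\ell$ and continue it by its mirror image. This gives a random path $\gamma$ from $x=0$ to $y=(2\ell,0,0)$ inside $[0,2\ell]\times[0,\ell]^2$, which we take to lie in the box. Two such paths traverse their $j$ common links in the same order and direction. The probability that $j\ge2k$ is at most $9c\,\e^{-\beta k}$.

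We have $\E\eta_e=\zeta\cdot\mathbf 1$, where $\zeta=\e^{-tC_F/2}$ and $C_F=(N^2-1)/2N$. Let $F$ be the average over $\gamma$ of the Wilson line along $\gamma$ times $\zeta^{-|\gamma|}$. Then $c_0(F)=\mathbf 1$. In $\|F\|_t^2$, each link belonging to only one path gives a factor $\zeta$, and the common links cancel. So $\|F\|_t^2$ is the mean of $\zeta^{-2j}$, which is bounded uniformly in $\ell$ for $t<t_0=\beta/2C_F$. By \rf{C}, $C_0$ stays away from zero. By \rf{up}, the potential is bounded in $\ell$ for every $t<t_0$.

Hence $0<t_c<\infty$ in this family. The glueball spectrum is gapped on both sides of the transition. Indeed, for a gauge invariant $f$ with zero mean we have $f_0=0$, and \rf{sum} gives $\|f\|_t^2\le(q_++t)\cD_t(f)$. The gap of $H$ is thus at least $M$ for every $t$. Confinement in these states is decided by the gap in the averaging over gauges, and not by the gap of the Hamiltonian.

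\section{Discussion}

For the vacua \rf{class}, the exact potential is comparable to the decay exponent of the dressed correlators, up to an arbitrarily small change of $t$. This supplies the lower bound missing in \cite{Z} and also proves the converse of the criterion proposed there. Appendix B shows that the dressing is needed in general. The proof of \rf{main} used the charges only through the fact that $P_t$ and $J_e$ commute with gauge transformations. It therefore applies to any configuration of static sources, with $C_\alpha$ defined by \rf{C}.

Several questions remain. The constants in \rf{main} deteriorate as $s,u\to t$, so the bounds say nothing at $t=t_c$ and do not give a continuum value of the string tension. We do not know whether the dressing can be dropped for the non-Abelian Gaussian. Finally, a proof of confinement for the Kogut--Susskind Hamiltonian at weak coupling along these lines would require verifying \rf{lsi} and the decay of $\hat C_\tau$, which we have not done.

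\appendix
\section{Expansion in the number of gluons}

The first identity in \rf{taylor} is a form of the Taylor isometry \cite{GD}, and it has a short proof. Put $\varphi(v)=P_v|P_{u-v}f|^2$. The formula $\frac12\Delta|f|^2-\frac1N\mathrm{Re}\tr f^\dagger\Delta f=|\nabla f|^2$ gives the second identity in \rf{taylor}. Since $\nabla$ commutes with $P_v$, we can iterate:
\[
\varphi^{(l)}(v)=P_v\sum_{i_1,\dots,i_l}|\nabla_{i_1}\cdots\nabla_{i_l}P_{u-v}f|^2 .
\]
Derivatives on different links commute, so each $b$ with $|b|=l$ occurs $l!/b!$ times. For a trigonometric polynomial $f$, the function $\varphi$ is entire. Its Taylor series at $v=0$ is the first identity.

Next let $\phi_b(A)=(\nabla^bP_tf)(X(A))$, and let $\phi_b^{(j)}$ be its component of degree $j$ in the Hermite expansion. If $m_j$ is the tensor of mean $j$-th derivatives of $\phi_b$, the standard Gaussian formulas read
\[
\E|\phi_b^{(j)}|^2=\frac1{j!}\langle m_j,Q^{\otimes j}m_j\rangle,\qquad
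\sum_jj\,\E|\phi_b^{(j)}|^2=\E\langle\partial\phi_b,Q\,\partial\phi_b\rangle .
\]
Define
\[
f_k=\sum_{j+|b|=k}\frac{t^{|b|}}{b!}\,\E|\phi_b^{(j)}|^2 .
\]
The bounds $q_-\le Q\le q_+$ give \rf{fk}. Eq.~\rf{taylor} at $v=u=t$ gives $\sum_kf_k=\|f\|_t^2$.

Split $\sum_kkf_k$ according to $k=j+|b|$. By the second identity in \rf{taylor}, the part weighted with $|b|$ equals $t\,\cD_t(f)$. For the other part, apply the first identity at the unit element to the function $\eta\mapsto\partial[f(X(A)\eta)]$. It shows that this part is at most $q_+\E\,|\partial[f(X(A)\eta)]|^2$. The map $A\mapsto X(A)\eta$ does not increase distances, so this is at most $q_+\cD_t(f)$. This proves \rf{sum}.

Finally, let $\nu$ be the Gaussian density of $A$. Integration by parts in \rf{coef} gives
\[
o_\alpha=\sqrt{w_\alpha}\;\frac{(-\partial)^a\nu}{\nu}(A)\,
\prod_e\frac{(\nabla^{b_e})^*p_t}{p_t}(\eta_e),
\]
where the star denotes the adjoint for the Haar measure. By the Gaussian formula above and by \rf{taylor}, the linear functionals represented by the separate factors have squared norms at most $a!/q_-^{|a|}$ and $|b_e|!/t^{|b_e|}$. The factors are independent, so $\E o_\alpha^2\le1$.

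\section{Dependence on the choice of the action}

The same $\Psi$ has many bare actions \cite{Z}. By \rf{main}, the threshold $t_c$ is the same for all representations of the form \rf{class}. The undressed correlator has no such invariance.

Take $G=SU(2)$ and $d=3$. Let $h_v=\exp(2A_v^cT^c)$, with independent standard Gaussians $A^c_v$ at the sites, and put $X_e=h_v^\dagger h_w$. After a rescaling of $A$, this is of the form \rf{class}, and it is invariant under global color rotations.

The distribution of $\eta_e$ is invariant under conjugation, so $B$ has the same distribution as the gauge transform $\eta^h$. The ground state and the potential are therefore those of $X=1$. However, a standard Gaussian vector in three dimensions satisfies $\E\cos k|A|=(1-k^2)\e^{-k^2/2}$. At $k=1$ this gives $\E h_v=0$. Hence
\[
c_0(F)=\E\big[h_x^\dagger F(\eta)h_y\big]=0
\]
for every covariant $F$ and all $x\ne y$. The correlator $\langle\tr\Omega_x\Omega_y^\dagger\rangle$ vanishes identically, although $\sigma(t)=0$ for $t<t_0$. For a general action, decay of the undressed correlator, however fast, does not imply confinement.

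\end{document}
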